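\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,array}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\VV}{{\mathbb{V}}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\op}{\operatorname}
\newcommand{\ab}[1][g]{\calA_{#1}}
\newcommand{\Sat}[1][g]{{\calA_{#1}^{\op{Sat}}}}
\newcommand{\Vor}[1][g]{{\calA_{#1}^{\op{Vor}}}}
\newcommand{\Perf}[1][g]{{\calA_{#1}^{\op{Perf}}}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\GL}{\op{GL}}
\newcommand{\SL}{\op{SL}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\inv}{\op{inv}}
\newcommand{\mIH}{{\mathcal I\mathcal H}}
\newcommand{\IC}{{\mathcal I\mathcal C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
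\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Links and the decomposition theorem for $\Sat$]{The links of the Satake compactification of $\calA_g$ and the decomposition theorem in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $g$, all summands in the decomposition theorem for the map from a toroidal compactification of $\ab$ to the Satake compactification. Their multiplicities are given by a closed formula involving only the cones and the dimensions of spaces of elliptic cusp forms. We also identify the intersection cohomology of every link of $\Sat$, with any symplectic coefficients, with an explicit Hecke summand of the cohomology of $\GL_r(\ZZ)$, and we evaluate it for $g\le 6$. This settles the link computations left open by Grushevsky and Hulek. Their expectation that no summand is supported on $\ab[0]$ turns out to hold for the perfect cone compactification exactly when $g\le 4$.
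\end{abstract}
\maketitle

\section{Introduction}

The Satake compactification $\Sat=\ab\sqcup\ab[g-1]\sqcup\dots\sqcup\ab[0]$ is very singular, and its intersection cohomology poses a global and a local problem. The global one is to compute $IH^*(\Sat)$. The local one is to compute the intersection cohomology of the link bundles $\calN_{h,g}$ of the strata $\ab[h]$, and to find the summands of the direct image of the intersection complex under a contraction $\phi:\ab^\Sigma\to\Sat$ from a toroidal compactification.

Grushevsky and Hulek~\cite{GH} studied both problems for $g\le4$. On the global side much has happened since. Ta\"ibi settled their missing case $IH^{10}(\Sat[4])$ in the appendix to~\cite{HT}, and described $IH^*(\Sat,\VV_\lambda)$ for all $g$ in terms of Arthur parameters~\cite{Ta}. Canning, Petersen and Ta\"ibi~\cite{CPT} made this explicit in low degree. On the local side, Goresky, Harder, MacPherson and Nair~\cite{GHM,GHMN} expressed the link cohomology as weighted cohomology of a linear symmetric space, and worked out genus $2$; see~\cite{Mo} for the $\ell$-adic counterpart. In~\cite{GH} the summands of the decomposition theorem were found for $g\le4$ from the cohomology of all fibers of $\phi$. Twelve link cohomology groups remained undetermined there, and the vanishing of most of the others was left unexplained.

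In this paper we treat the local problem in every genus. A \emph{label} is a sequence $b=(b_1>\dots>b_h)$ of positive integers, $h\ge0$. It stands for the irreducible local system $\VV(b):=\VV_\mu$ on $\ab[h]$, where $\mu=b-(h,\dots,1)$. This is a variation of Hodge structure of weight $w(b):=\sum\mu_i$. A \emph{splitting of rank $r$} of a label $\beta$ of length $g$ consists of a sequence of integers $a=(a_1>\dots>a_r)$ and a label $b$ such that $(|a_1|,\dots,|a_r|,b_1,\dots,b_{g-r})$ is a permutation of $\beta$. We set
\begin{align*}
\ell(a,b)&=\#\{(i,j):a_i<b_j\}+\#\{(i,j):a_i+b_j<0\}\\
&\qquad+\#\{i\le j:a_i+a_j<0\},
\end{align*}
and $n(a)=\sum_{a_i<0}|a_i|$. Let $W_a^g$ be the irreducible representation of $\GL_r$ of highest weight $(a_1-g,\,a_2-g+1,\dots,a_r-g+r-1)$.

By Franke's theorem, $H^*(\GL_r(\ZZ),W^g_a)$ decomposes according to cuspidal support. As we recall in Section~\ref{sec:mechanics}, a support is a set of cuspidal representations of general linear groups whose infinitesimal characters partition $a$. We write $H^*(\GL_r(\ZZ),W^g_a)^+$ for the sum over those supports in which every part has positive sum.

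\begin{thm}\label{thm:links}
Let $\beta$ be a label of length $g$ and let $1\le r\le g$. For $q$ below the complex codimension of $\ab[g-r]$ in $\Sat$,
$$
\mIH^q(\calN_{g-r,g},\VV(\beta))\cong\bigoplus_{(a,b)}H^{q-\ell(a,b)}(\GL_r(\ZZ),W_a^g)^+\otimes\VV(b)(-n(a)),
$$
where $(a,b)$ runs through the splittings of $\beta$ of rank $r$. For all other $q$ the right hand side is zero.
\end{thm}

The link cohomology in the remaining degrees is given by Poincar\'e duality. In small genus there are no cusp forms available, so that all entries of $a$ must be positive. This is the reason for the vanishing observed in~\cite{GH}. We give closed formulas for $\beta_1\le6$ in Proposition~\ref{prop:small}, and for $r\le2$ and all $\beta$ in Proposition~\ref{prop:ranktwo}. In particular we obtain:

\begin{thm}\label{thm:table}
Below the middle dimension, the only non-zero intersection cohomology of the following links is as shown:
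$$
\begin{array}{l|ccccccc}
q&0&1&2&4&5&6&7\\\hline
\rule{0pt}{4mm}\mIH^q(\calN_{2,3},\VV_{11})&&\VV_2&\VV_{22}\\
\mIH^q(\calN_{1,3},\VV_{11})&&&\VV_2\\
\mIH^q(\calN_{0,3},\VV_{11})&&&\QQ\\\hline
\rule{0pt}{4mm}\mIH^q(\calN_{2,4},\QQ)&\QQ&&&\VV_{22}\\
\mIH^q(\calN_{1,4},\QQ)&\QQ&&&\VV_2\\
\mIH^q(\calN_{0,4},\QQ)&\QQ\\\hline
\rule{0pt}{4mm}\mIH^q(\calN_{3,5},\QQ)&\QQ&&&\VV_{22}&\VV_{211}\\
\mIH^q(\calN_{2,5},\QQ)&\QQ&&&\VV_2&&\VV_{31}\oplus\VV_{33}\\
\mIH^q(\calN_{1,5},\QQ)&\QQ&&&&&&\VV_4\\
\mIH^q(\calN_{0,5},\QQ)&\QQ&&&&\QQ\\\hline
\end{array}
$$
\end{thm}

The first six rows determine all unknown entries of~\cite[Theorem 1.3]{GH}. They satisfy the six relations found there by entirely different means.

To describe the decomposition theorem, we work in the exterior algebra over $\QQ[L]$ on generators $e_1,\dots,e_g$. It has the basis $e_b=e_{b_1}\wedge\dots\wedge e_{b_h}$. Let $\iota_x$ be the odd derivation with $\iota_xe_y=\delta_{xy}$. Let $E_x$ act on $\bigwedge^h$ as $\iota_x$ if $x\equiv h\bmod 2$, and as zero otherwise. Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\SL_2(\ZZ)$, with the convention $s_2=-1$, and put
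$$
Q=\sum_{g\ge x>y>0}\left(s_{x+y+1}L^y-s_{x-y+1}\right)\iota_y\iota_x .
$$

Let $\Sigma$ be a projective admissible cone decomposition, not necessarily simplicial. We regard a cone $\sigma$ of rank $r$ as a cone in $\Sym^2\RR^r$. It has a finite stabilizer $G_\sigma\subset\GL_r(\ZZ)$, and defines an affine toric variety $U_\sigma$ of dimension $\dim\sigma$. For $\gamma\in G_\sigma$ we set
\begin{align*}
t_\sigma(\gamma)&=\det\left(L-\gamma\mid\Sym^2\QQ^r/\langle\sigma\rangle\right)\sum_i\op{tr}\left(\gamma\mid IH^{2i}(U_\sigma)\right)L^i,\\
F_\gamma&=\det\left(1-T\gamma+L\gamma^2\mid\QQ^r\right).
\end{align*}
The sum over $i$ equals $1$ if $\sigma$ is simplicial. We let the polynomial $F_\gamma$ act through $Te_k=e_{k+1}+Le_{k-1}$, where $e_0=0$, and define
$$
f_\Sigma=\sum_{r=0}^g\ \sum_{\sigma}\frac1{|G_\sigma|}\sum_{\gamma\in G_\sigma}t_\sigma(\gamma)\,F_\gamma e_{g-r}\wedge\dots\wedge F_\gamma e_1 .
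$$
Here $\sigma$ runs through the $\GL_r(\ZZ)$-orbits of cones of rank $r$. Throughout, intersection complexes are normalized to start in degree $0$.

\begin{thm}\label{thm:decomp}
Define numbers $m_{b,j}$ by
$$
(1-E_1)(1-E_2)\cdots(1-E_g)\exp(-Q)\,f_\Sigma=\sum_{b,j}m_{b,j}L^je_b .
$$
Then the $m_{b,j}$ are non-negative integers, which vanish for odd $w(b)$, and
$$
R\phi_*\IC_{\ab^\Sigma}\cong\bigoplus_{b,j}\IC_{\Sat[h]}(\VV(b))(-j)[-w(b)-2j]^{\oplus m_{b,j}},
$$
where $h$ is the length of $b$.
\end{thm}

Thus, although the links involve the cohomology of all the groups $\GL_r(\ZZ)$, the decomposition theorem needs no automorphic input beyond elliptic modular forms. The Euler characteristic computation behind this (Proposition~\ref{prop:euler}) is a local version of an idea of Ta\"ibi~\cite{Ta}. He used Franke's spectral sequence to relate the Euler characteristics of $H^*_c(\ab,\VV)$ and $IH^*(\Sat,\VV)$.

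In the last remark of~\cite{GH} it is expected that no summand is ever supported on $\ab[0]$. For $\Vor[4]$ their tables do contain such summands, all of which come from the exceptional divisor of $\Vor[4]\to\Perf[4]$. We therefore read the expectation as one about the perfect cone compactification.

\begin{thm}\label{thm:perf}
The decomposition theorem for $\Perf\to\Sat$ has a summand supported on $\ab[0]$ if and only if $g\ge5$. The number of such summands is at least $g^{(1/8-o(1))g^2}$.
\end{thm}

Our results have two limitations. Theorem~\ref{thm:decomp} takes the list of cones as its input. Also, for large $g$ and $r$, Theorem~\ref{thm:links} identifies the link cohomology without giving its Betti numbers. Any numerical answer would have to include the Betti numbers of $\GL_g(\ZZ)$, whose cohomology is the summand $a=(g,\dots,1)$ of $\mIH^*(\calN_{0,g},\QQ)$.

\section{Weighted cohomology and the set-up for $\Sat$}\label{sec:setup}

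We handle torsion in arithmetic groups as in~\cite[Section 5]{GH}. All complexes and cohomology groups are defined on a cover of level $n\ge3$, and we then take invariants under the covering group. Below the middle dimension, $\mIH^q(\calN_{h,g},\VV)$ is the restriction to $\ab[h]$ of the $q$-th cohomology sheaf of $\IC_{\Sat}(\VV)$. In the other degrees that restriction vanishes.

We first recall weighted cohomology for
$$
X_r=\GL_r(\ZZ)\backslash\GL_r(\RR)/\op{O}(r)\RR_{>0}.
$$
Let $j:X_r\to\widehat X_r$ be the reductive Borel--Serre compactification. It has one stratum $X_{r_1}\times\dots\times X_{r_k}$ for each composition $r=r_1+\dots+r_k$. We identify finite sets of integers with decreasing sequences, and write $\langle A\rangle$ for the sum of the elements of $A$. By the theorems of van Est and Kostant, the cohomology of $Rj_*W^g_a$ along a stratum is a direct sum over the ordered partitions $u=(A_1,\dots,A_k)$ of $a$ with $\#A_i=r_i$. The summand belonging to $u$ is
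\begin{equation}\label{equ:kostant}
W_u=W_{A_1}^{g_1}\boxtimes\dots\boxtimes W_{A_k}^{g_k},\qquad g_i=g-r_1-\dots-r_{i-1},
\end{equation}
and it sits in degree
$$
\inv(u)=\#\{(x,y):x\in A_i,\ y\in A_{i'},\ i<i',\ x<y\}.
$$

A \emph{profile} is a function $p:\{0,\dots,r\}\to\RR$ with $p(0)=0$, $p(r)=\langle a\rangle$, and $p(s)\notin\ZZ$ for $0<s<r$. We say that $u$ lies \emph{above} $p$ if
$$
\langle A_1\rangle+\dots+\langle A_i\rangle>p(r_1+\dots+r_i)\qquad\text{for all }0<i<k.
$$
The weighted complex $\calW^p$ of~\cite{GHM} maps to $Rj_*W_a^g$. Along every stratum its cohomology is the sum of those $W_u$ for which $u$ lies above $p$. We denote its hypercohomology by $W^pH^*(W_a^g)$. For $p'\le p$ there is a natural map $\calW^p\to\calW^{p'}$. If the inner values of $p$ are very negative, we recover $H^*(\GL_r(\ZZ),W_a^g)$. Hecke operators act compatibly on all these groups and maps.

For $\langle a\rangle>0$ we fix $0<\varepsilon<1/r$, and let $p_0$ be the profile with $p_0(s)=\varepsilon s$ for $s<r$. It is convex, and $u$ lies above $p_0$ exactly when all its partial sums are positive.

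\begin{thm}[\cite{GHM,GHMN,LR,BW}]\label{thm:GHM}
Let $J:\ab\to\Sat$ be the inclusion. On $\ab[g-r]$ one has
$$
R^qJ_*\VV(\beta)\cong\bigoplus_{(a,b)}H^{q-\ell(a,b)}(\GL_r(\ZZ),W_a^g)\otimes\VV(b)(-n(a)),
$$
where the first tensor factor carries the trivial Hodge structure. The $q$-th cohomology sheaf of $\IC_{\Sat}(\VV(\beta))$ restricts on $\ab[g-r]$ to the local system
$$
\bigoplus_{(a,b):\,\langle a\rangle>0}W^{p_0}H^{q-\ell(a,b)}(W_a^g)\otimes\VV(b).
$$
Its map to $R^qJ_*\VV(\beta)$ is induced by the natural maps from weighted to ordinary cohomology.
\end{thm}

We explain how the cited statements translate into our coordinates. The parabolic subgroup of $\ab[g-r]$ has Levi factor $\GL_r\times\Sp_{2g-2r}$. Its Kostant representatives are the signed permutations taking $\beta$ to a splitting $(a,b)$, and $\ell(a,b)$ is their length. By~\cite{GHM} the intersection complex is the direct image of the middle weighted complex of $\ab$. That complex keeps a Kostant summand when its highest weight, shifted by $(g,\dots,1)$, is positive on each relevant cocharacter $(1,\dots,1,0,\dots,0)$. Restricting it to the fiber $\widehat X_r$, as in~\cite{GHMN}, gives the conditions $\langle a\rangle>0$ and $p_0$. Finally, by~\cite{LR,BW} the summand $(a,b)$ is a sum of Tate twists of $\VV(b)$ of weight
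$$
w(\beta)-\sum_{i=1}^r(a_i-g+i-1)=w(b)+2n(a).
$$

\section{The mechanics of weighted cohomology}\label{sec:mechanics}

In this section the coefficients are complex. All automorphic representations are representations of general linear groups over $\QQ$ that are unramified at every prime. They need not be unitary. We normalize infinitesimal characters so that $|\cdot|^x$ on $\GL_1$ has infinitesimal character $\{x\}$. The \emph{center} of a representation is the mean of its infinitesimal character.

A \emph{discrete datum} for $a$ is a set $\{\pi_1,\dots,\pi_k\}$ of discrete automorphic representations whose infinitesimal characters $A_1,\dots,A_k$ partition $a$. We always number the $\pi_i$ so that their centers weakly increase. This gives an ordered partition $u=(A_1,\dots,A_k)$; the way ties are broken will not matter. A \emph{support} is a discrete datum all of whose members are cuspidal. By M\oe glin and Waldspurger~\cite{MW}, the cuspidal support of a discrete representation is a \emph{segment}
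$$
\{\tau,\ \tau|\det|,\ \dots,\ \tau|\det|^{d-1}\}.
$$
So every discrete datum has a support, namely the union of its segments.

Our main tool is the following theorem.

\begin{thm}[Franke, Nair]\label{thm:FN}
Let $p$ be a convex profile. There is a Hecke equivariant spectral sequence converging to $W^pH^*(W_a^g)$ whose first page is
$$
\bigoplus\ \bigotimes_{i=1}^kH^*\left(\mathfrak{sl}_{r_i},\op{O}(r_i);\pi_{i,\infty}^\vee\otimes W_{A_i}^{g_i}\right)[-\inv(u)].
$$
The sum runs over the discrete data for which $u$ lies above $p$. Up to a fixed twist by a power of $|\det|$, the Hecke eigenvalues on a summand are those of the isobaric sum of the $\pi_i^\vee$.
\end{thm}

Indeed, Nair~\cite[Theorem A]{Na} identifies weighted cohomology with the $(\mathfrak g,K)$-cohomology of one of Franke's weighted $L^2$-spaces. Convexity of $p$ says that the permitted growth is given by a dominant weight. For such weights one may pass to automorphic forms by~\cite[Theorem 16]{Fr}. These are filtered by induced representations~\cite[Theorem 14]{Fr}, whose cohomology is computed in~\cite[Section 7.4]{Fr}.

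By Jacquet and Shalika~\cite{JS}, different supports give different systems of Hecke eigenvalues. For a support $\frm$, we denote the corresponding generalized eigenspace of a Hecke module by a subscript $\frm$. This is an exact functor on finite-dimensional modules. Taking $p$ very negative shows that
$$
H^*(\GL_r(\ZZ),W_a^g)=\bigoplus_\frm H^*(\GL_r(\ZZ),W_a^g)_\frm .
$$
For a subset $\frm_1\subset\frm$, let $A$ be the union of the infinitesimal characters of its members. We call $\#A$ the \emph{rank} of $\frm_1$, and put $\langle\frm_1\rangle=\langle A\rangle$.

\begin{lm}\label{lm:change}
Let $p'\le p$ be profiles, not necessarily convex. Suppose that no subset $\frm_1\subset\frm$ of rank $0<s<r$ satisfies $p'(s)<\langle\frm_1\rangle<p(s)$. Then $W^pH^*(W_a^g)_\frm\to W^{p'}H^*(W_a^g)_\frm$ is an isomorphism.
\end{lm}
\begin{proof}
The Hecke algebra of $\GL_r$ acts on
\begin{equation}\label{equ:stratum}
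H^*_c(X_{r_1}\times\dots\times X_{r_k},W_u)
\end{equation}
through the constant term map to the Hecke algebra of the Levi factor. Comparing $H_c^*(X_r,W_a^g)$ with $H^*(X_r,W_a^g)$ and using induction on $r$, we see that all eigenvalues in compactly supported cohomology also come from supports. Consequently $\frm$ can occur in~\eqref{equ:stratum} only if $\frm=\frm_1\sqcup\dots\sqcup\frm_k$, where $\frm_i$ is a support for $A_i$.

The hypercohomology of the cone of $\calW^p\to\calW^{p'}$ is built from the groups~\eqref{equ:stratum} for which $u$ lies above $p'$ but not above $p$. If $\frm$ occurred in one of them, some union $\frm_1\sqcup\dots\sqcup\frm_i$ would violate the hypothesis.
\end{proof}

Moving the profile across a single vertex gives a product formula, which we will use for explicit computations.

\begin{prop}\label{prop:product}
Let $\frm=\frm'\sqcup\frm''$ be a support for $a$ whose members have pairwise distinct centers. Let $a=a'\sqcup a''$ be the induced partition, and let $s=\#a'$, with $0<s<r$. Assume that all centers in $\frm'$ are smaller than all centers in $\frm''$, and that $\tau|\det|\notin\frm''$ for all $\tau\in\frm'$. Then $H^*(\GL_r(\ZZ),W_a^g)_\frm$ is isomorphic to
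$$
H^*(\GL_s(\ZZ),W_{a'}^g)_{\frm'}\otimes H^*(\GL_{r-s}(\ZZ),W_{a''}^{g-s})_{\frm''}[-\inv(a',a'')].
$$
\end{prop}
\begin{proof}
Order $\frm$ by increasing center. Let $p_\frm$ be the polygon whose vertices are the points $(\op{rank}\frm_1,\langle\frm_1\rangle)$, for the initial subsets $\frm_1\subset\frm$. Its slopes are the centers, so they increase strictly at each vertex. Any subset $\frm_1$ of rank $t$ which is not initial has $\langle\frm_1\rangle>p_\frm(t)$.

Move the vertex at $s$ slightly up and the other inner vertices slightly down, by generic amounts. The result is a convex profile $p$. Among the non-empty proper subsets of $\frm$, only $\frm'$ satisfies $\langle\frm_1\rangle<p(\op{rank}\frm_1)$.

By assumption every segment in $\frm$ lies in $\frm'$ or in $\frm''$. In a discrete datum with support $\frm$ the segments of $\frm'$ come first, so the datum does not lie above $p$. Theorem~\ref{thm:FN} gives $W^pH^*(W_a^g)_\frm=0$.

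Now let $p'$ agree with $p$ at $s$ and be very negative at the other inner points. By Lemma~\ref{lm:change} also $W^{p'}H^*(W_a^g)_\frm=0$. The cone of $\calW^{p'}\to Rj_*W_a^g$ is supported on the closure of $X_s\times X_{r-s}$. Since $p'$ imposes no condition at the other maximal parabolic subgroups, this cone is the full direct image from $X_s\times X_{r-s}$ of
$$
\bigoplus_{\langle A_1\rangle<p(s)}W_{(A_1,A_2)}[-\inv(A_1,A_2)].
$$
The only subset of $\frm$ of rank $s$ with sum below $p(s)$ is $\frm'$. Hence the $\frm$-part of the hypercohomology of the cone is the stated tensor product.
\end{proof}

\section{The link bundles in arbitrary genus}

We now use that $a$ comes from a symplectic group. This means that its entries are non-zero and have distinct absolute values. The consequence is that no segment can cross zero.

\begin{lm}\label{lm:segment}
Let $(a,b)$ be a splitting, and let $\frm$ be a support for $a$. In a segment contained in $\frm$ the centers are either all positive or all negative.
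\end{lm}
\begin{proof}
Let $\tau\in\frm$ have infinitesimal character $A\subset\ZZ$ and center $c$. The representation $\tau|\det|^{-c}$ is unitary, so $A$ is invariant under $x\mapsto2c-x$. In particular $c\in\frac12\ZZ$. If $c=0$, then $A=-A$, which is impossible.

Consecutive centers in a segment differ by $1$. So if both signs occur, the segment contains some $\tau$ of center $-\frac12$ together with $\tau|\det|$. For $x$ in the infinitesimal character $A$ of this $\tau$ we have $-1-x\in A$, and hence $-x\in A+1$. Thus $a$ contains both $x$ and $-x$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Call a support \emph{positive} if all its centers are positive. If $\langle a\rangle\le0$ there are no positive supports. By Theorem~\ref{thm:GHM} it thus suffices to show, for $\langle a\rangle>0$, that
\begin{equation}\label{equ:map}
W^{p_0}H^*(W_a^g)\longrightarrow H^*(\GL_r(\ZZ),W_a^g)
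\end{equation}
is injective with image $H^*(\GL_r(\ZZ),W_a^g)^+$. This also shows that the image is defined over $\QQ$. The Hodge structure is then inherited from $R^qJ_*\VV(\beta)$.

Let $\frm$ be positive. For every non-empty proper subset $\frm_1$ the number $\langle\frm_1\rangle$ is a positive integer, and therefore exceeds all inner values of $p_0$. By Lemma~\ref{lm:change}, with $p'$ very negative, the map~\eqref{equ:map} is an isomorphism on the $\frm$-part.

Let $\frm$ not be positive, and consider a discrete datum with support $\frm$. By Lemma~\ref{lm:segment} one of its segments has only negative centers. The corresponding $\pi_i$ has negative center, and so does $\pi_1$. Thus $\langle A_1\rangle<0$, and $k\ge2$ because $\langle a\rangle>0$. So the datum does not lie above $p_0$. By Theorem~\ref{thm:FN} the $\frm$-part of the source of~\eqref{equ:map} is zero.
\end{proof}

For $r=1$ the theorem retains the splittings with $a=(x)$, where $x>0$ and $x\equiv g\bmod2$. With constant coefficients this gives $\VV_{1^q}$ in each even degree $q<g$, the case treated in~\cite[Section 6]{GH}. The next stratum is equally explicit.

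\begin{prop}\label{prop:ranktwo}
Let $a=(x,y)$ be part of a splitting. The group $H^i(\GL_2(\ZZ),W_a^g)^+$ vanishes unless $x+y>0$ and $x-y$ is odd. Under these conditions:
\begin{itemize}
\item[(1)] If $x-y=1$, it is $\QQ$ for $i=0$ and $x\equiv g\bmod 2$, and zero otherwise.
\item[(2)] If $x-y\ge3$, it is concentrated in degree $i=1$. Its dimension is $s_{x-y+1}+1$ if $y>0$ and $y\equiv g\bmod2$, and $s_{x-y+1}$ otherwise.
\end{itemize}
\end{prop}
\begin{proof}
We have $W_a^g=\Sym^{x-y-1}\otimes\det^{y-g+1}$, so the full cohomology is given by the Eichler--Shimura theorem. Each cuspidal eigenform of weight $x-y+1$ contributes one dimension to $H^1$, and has center $(x+y)/2$. The remaining classes are the invariants in case (1), and an Eisenstein class for $y\equiv g$ in case (2). They have support $\{|\cdot|^x,|\cdot|^y\}$, which is positive exactly when $y>0$. In case (1) this follows from $x+y>0$, since $y\neq0$.
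\end{proof}

\section{Computation of the link cohomology for $g\le6$}

Suppose that all entries of $a$ are positive. Decompose $a$ into its maximal runs of consecutive integers $R_1<\dots<R_k$, of lengths $r_1,\dots,r_k$. Put $d_i=\max R_i-g+r_1+\dots+r_{i-1}$, and
$$
B^*(a,g)=\bigotimes_{i=1}^kH^*(\GL_{r_i}(\ZZ),{\det}^{d_i})\Big[-\sum_{i<i'}r_ir_{i'}\Big].
$$

\begin{prop}\label{prop:small}
Let $\beta_1\le6$, and let $(a,b)$ be a splitting of $\beta$ of rank $r$. Then $H^*(\GL_r(\ZZ),W_a^g)^+$ is isomorphic to
\begin{itemize}
\item[(1)] $B^*(a,g)$, if all entries of $a$ are positive;
\item[(2)] $B^*(a'',g-2)[1-r]$, if $a=\{6,-5\}\sqcup a''$ with $a''\subset\{1,2,3,4\}$;
\item[(3)] zero in all other cases.
\end{itemize}
\end{prop}
\begin{proof}
Let $\tau$ be a member of a support, with infinitesimal character $A$ and $\#A\ge2$. We have $\max A-\min A\le11$. By Chenevier and Lannes~\cite[Theorem F]{CL}, the only algebraic cuspidal representations of level one and motivic weight at most $11$ are, up to twist, the trivial character and the representation of the cusp form $\Delta$ of weight $12$. So $\tau$ is a twist of $\Delta$, and if its center is positive then $A=\{6,-5\}$. Hence there is exactly one positive support in cases (1) and (2), and none in case (3).

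In case (1) the support consists of the characters $|\cdot|^x$ for $x\in a$, and it is the only support for $a$. The same holds for each subset of $a$. We apply Proposition~\ref{prop:product} repeatedly to split off $R_1,R_2,\dots$. In the notation of~\eqref{equ:kostant} we have $W^{g_i}_{R_i}=\det^{d_i}$, which gives the claim.

In case (2) the twist of $\Delta$ has center $\frac12$, which is the smallest center. It contributes a one-dimensional space in degree $1$, and $\inv(\{6,-5\},a'')=r-2$. We conclude by Proposition~\ref{prop:product} and case (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
The groups $H^*(\GL_m(\ZZ),\det^d)$ are known for $m\le5$, see~\cite{So,LS,EGS}. For even $d$ one has $\QQ$ in degree $0$, and a further $\QQ$ in degree $5$ if $m=5$. For odd $d$ the only non-zero group is $\QQ$ in degree $3$ for $m=4$. Going through the subsets $a\subset\beta$ with $r\ge2$, we find that $B^*(a,g)\ne0$ precisely in the following cases:
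$$
\begin{array}{r|l}
\beta&a\\\hline
431&41,\ 431\\
4321&43,\ 21,\ 432,\ 421,\ 4321\\
54321&54,\ 32,\ 41,\ 543,\ 532,\ 431,\ 321,\ 5432,\ 4321,\ 54321
\end{array}
$$
For instance, let $\beta=54321$ and $a=431$. The runs are $\{1\}$ and $\{4,3\}$, with $d_1=-4$ and $d_2=0$, so $B^*(a,5)$ is $\QQ$ in degree $2$. Moreover $b=52$ and $\ell(a,b)=4$. This gives $\VV_{31}$ in degree $6$. The other entries are read off from Theorem~\ref{thm:links} in the same way.
\end{proof}

\begin{rem}
Below the middle dimension, $\mIH^*(\calN_{0,g},\QQ)$ equals $H^*(\GL_g(\ZZ),\QQ)$ for $g\le5$. For $g=6$ there is exactly one more class, a copy of $\QQ(-5)$ in degree $10$, and it is due to $\Delta$. With constant coefficients, odd cohomology below the middle dimension occurs exactly for $g\ge5$. Indeed, for all such $g$ the splitting with $a=(g-1,g-4)$ gives $\VV_{211}\subset\mIH^5(\calN_{g-2,g},\QQ)$.
\end{rem}

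\section{The decomposition theorem in arbitrary genus}

We work in the Grothendieck group of mixed Hodge modules on the variety $\Sat$, see~\cite{Sa}. It is free on the simple Hodge modules. Let $L$ act as the Tate twist $(-1)$. For $w(b)$ even, we let $e_b$ represent the class of the extension by zero of $\VV(b)$ from $\ab[h]$. In this case $-1$ acts trivially on $\VV(b)$, which therefore defines an irreducible local system on a dense open subset of the coarse moduli space. Up to shift, the complexes $\IC_{\Sat[h]}(\VV(b))(-j)$ are thus pairwise distinct simple Hodge modules.

The operators $E_x$ and $Q$ preserve the parity of $w(b)$. For $Q$ this holds because $s_k=0$ for odd $k$. Moreover $E_x^2=0$, and $Q$ commutes with each $E_x$. So the operator in Theorem~\ref{thm:decomp} is the inverse of
$$
P=\exp(Q)(1+E_g)\cdots(1+E_2)(1+E_1).
$$

\begin{prop}\label{prop:euler}
Let $\beta\subset\{1,\dots,g\}$ be a label of length $h$ with $w(\beta)$ even. The class of $\IC_{\Sat[h]}(\VV(\beta))$ is $Pe_\beta$.
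\end{prop}
\begin{proof}
By Theorem~\ref{thm:links} in genus $h$, the class is
$$
\sum_{(a,b)}(-1)^{\ell(a,b)}\chi(a)L^{n(a)}e_b,
$$
summed over the splittings of all ranks. Here $\chi(a)$ is the Euler characteristic of $H^*(\GL_r(\ZZ),W_a^h)^+$, and $\chi(\emptyset)=1$. By~\eqref{equ:map} we can compute $\chi(a)$ from the spectral sequence of Theorem~\ref{thm:FN} for $p_0$. It is therefore a sum over the discrete data all of whose members have positive center. Each term is $(-1)^{\inv(u)}$ times a product of one factor for each $\pi_i$. We determine these factors.

If $r_i\ge3$, the factor is zero. Indeed, every element of $\op{O}(r_i)$ preserves a non-zero proper subspace of $\RR^{r_i}$, and so fixes a non-zero vector in the space $\mathfrak p$ of traceless symmetric matrices. Hence $\sum(-1)^q\bigwedge^q\mathfrak p$ is zero as a virtual representation of $\op{O}(r_i)$.

If $A_i=\{x>y\}$, then $\pi_i$ comes from a cuspidal eigenform of weight $x-y+1$, or $x-y=1$ and $\pi_i$ is a character. In the first case the cohomology is one-dimensional in degree $1$. In the second it is one-dimensional in degree $0$ or $2$. Summing over $\pi_i$ gives $-s_{x-y+1}$ in both cases.

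If $A_i=\{x\}$, then $\pi_i=|\cdot|^x$. The factor is $1$ if $x\equiv h-r_1-\dots-r_{i-1}\bmod2$, and $0$ otherwise.

Now put $\iota_{-y}=-L^y\iota_y$ for $y>0$, and let $(u_1,\dots,u_r)$ be the concatenation of $A_1,\dots,A_k$. The number $\ell(a,b)+\inv(u)$ is the length of the signed permutation taking $\beta$ to $(u_1,\dots,u_r,b)$. Therefore
$$
(-1)^{\ell(a,b)+\inv(u)}L^{n(a)}e_b=\iota_{u_r}\cdots\iota_{u_1}e_\beta .
$$
So a pair $\{x>y\}$ with $x+y>0$ acts by $-s_{x-y+1}\iota_y\iota_x$, and a singleton $\{x\}$ with $x>0$ acts by $E_x$. The singletons act in increasing order, while the operators of the pairs commute with all the others. The sum over all splittings and data is thus
$$
\prod_{x>|y|>0}(1-s_{x-y+1}\iota_y\iota_x)\cdot(1+E_g)\cdots(1+E_1)\,e_\beta .
$$
The operators $\iota_y\iota_x$ commute and have square zero, so the first product is $\exp(Q)$.
\end{proof}

\begin{lm}\label{lm:fibers}
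The class of $R\phi_*\IC_{\ab^\Sigma}$ is $f_\Sigma$. Only labels with even $w(b)$ occur in it.
\end{lm}
\begin{proof}
We add up the direct images with compact support from the toroidal strata. Let $\sigma$ have rank $r$, and put $h=g-r$. The stratum of $\sigma$ is the quotient by $G_\sigma$ of a torus bundle over the $r$-th fiber power of the universal family over $\ab[h]$, see~\cite[Section 7]{GHT}. The rational cocharacter space of the torus is $\Sym^2\QQ^r/\langle\sigma\rangle$.

On a level cover, the compactification is modelled along the stratum on a bundle with fiber $U_\sigma$ and with a torus as structure group. Hence the cohomology sheaves of $\IC_{\ab^\Sigma}$ there are constant with stalks $IH^i(U_\sigma)$. These vanish for odd $i$, and are of type $(i/2,i/2)$ for even $i$, see~\cite{Fi}. Together with the compactly supported cohomology of the torus, they give a virtual representation of $G_\sigma$ with character $t_\sigma$.

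The abelian fibers contribute $\sum(-1)^i\bigwedge^i(\QQ^r\otimes\VV_1)$. Write the weights of $\VV_1$ as $z_k$ and $L/z_k$, for $1\le k\le h$. The trace of $\gamma$ on this sum is then
$$
\prod_{k=1}^h\det(1-z_k\gamma)\det(1-Lz_k^{-1}\gamma)=\prod_{k=1}^hF_\gamma|_{T=z_k+L/z_k}.
$$
Identify $e_m$ with $z^m-(L/z)^m$, so that $T$ becomes multiplication by $z+L/z$. Exterior products then become determinants in $z_1,\dots,z_h$. By Weyl's formula the character of $\VV(b)$ is $e_b/(e_h\wedge\dots\wedge e_1)$. So the expansion of the trace in the characters of the $\VV(b)$ is given by $F_\gamma e_h\wedge\dots\wedge F_\gamma e_1$.

Averaging over $G_\sigma$ takes invariants and yields $f_\Sigma$. The element $-1\in G_\sigma$ acts trivially on $\Sym^2\QQ^r$ and by $(-1)^i$ on $\bigwedge^i(\QQ^r\otimes\VV_1)$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
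The complex $R\phi_*\IC_{\ab^\Sigma}$ is pure of weight $0$, and is a direct sum of shifted simple Hodge modules~\cite{Sa}. By purity a given simple module can occur with only one shift. So nothing cancels in the Grothendieck group, and the complex is determined by its class. By Lemma~\ref{lm:fibers} and Proposition~\ref{prop:euler} this class is
$$
f_\Sigma=\sum_{b,j}m_{b,j}L^jPe_b=\sum_{b,j}m_{b,j}\left[\IC_{\Sat[h]}(\VV(b))(-j)\right].
$$
The only shift of $\IC_{\Sat[h]}(\VV(b))(-j)$ which has weight $0$ is $[-w(b)-2j]$. This shift is even, so the multiplicity is $m_{b,j}$.
\end{proof}

\begin{rem}
As a check, take $g=3$. One finds $Pe_1=e_1+e_\emptyset$, $Pe_{21}=e_{21}+e_1+e_\emptyset$ and $Pe_{321}=e_{321}+e_{32}+Pe_{21}$. For the perfect cone decomposition,
\begin{align*}
f_\Sigma&=e_{321}+e_{32}+(1+L+L^2)e_{21}+(1+L+2L^2+L^3)(e_1+e_\emptyset)\\
&=P\left(e_{321}+(L+L^2)e_{21}+(L^2+L^3)e_1\right).
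\end{align*}
This is the decomposition found in~\cite[Section 8]{GH}.
\end{rem}

\section{Summands supported on $\ab[0]$}

Let $\Sigma$ now be the perfect cone decomposition. Its cones are spanned by the squares $v^2$ of the minimal vectors $\pm v$ of a positive definite quadratic form.

\begin{lm}\label{lm:toric}
For a cone $\sigma\in\Sigma$ of rank $r$ we have $IH^i(U_\sigma)=0$ for $i>2(\dim\sigma-r)$.
\end{lm}
\begin{proof}
Triangulate $\sigma$ without adding rays. This gives a proper birational map to $U_\sigma$ from a rationally smooth variety. So $IH^*(U_\sigma)$ is a direct summand of the cohomology of the fiber over the fixed point. A simplicial cone meeting the interior of $\sigma$ contains a form of rank $r$. Its rays have rank one, so it has dimension at least $r$. Hence the fiber has dimension at most $\dim\sigma-r$.
\end{proof}

Summing over the orbits of cones of rank $r$, we define
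$$
\nu_r=\sum_\sigma\dim IH^{2(\dim\sigma-r)}(U_\sigma)^{G_\sigma}.
$$

\begin{prop}\label{prop:top}
With $N=g(g-1)/2$ we have $m_{\emptyset,N}=\nu_g-\nu_{g-1}$.
\end{prop}
\begin{proof}
Give $L^je_b$ the weight $2j+w(b)$. Put $h=g-r$ and
$$
D_h=rh+\frac{r(r+1)}2-r=N-\frac{h(h-1)}2 .
$$
By Lemma~\ref{lm:toric} and the proof of Lemma~\ref{lm:fibers}, the terms of $f_\Sigma$ in $\bigwedge^h$ have even weight at most $2D_h$. The part of weight exactly $2D_h$ is $\nu_rL^{D_h}e_h\wedge\dots\wedge e_1$. In particular $h=0$ contributes $\nu_g$ to $m_{\emptyset,N}$.

Let $h\ge1$. In $Q$, a factor $L^y$ occurs only when $y$ is removed from a label together with some $x>y$. So if $L^ne_\emptyset$ occurs in $P^{-1}e_b$, then $2n<\langle b\rangle=w(b)+h(h+1)/2$. A term $L^je_b$ of $f_\Sigma$ can therefore contribute to $m_{\emptyset,N}$ only if
$$
2N<2j+w(b)+\frac{h(h+1)}2\le2N+\frac{h(3-h)}2 .
$$
This forces $h\in\{1,2\}$ and $2j+w(b)=2D_h$. Now $P^{-1}e_{21}=e_{21}-e_1$ does not involve $e_\emptyset$. On the other hand $P^{-1}e_1=e_1-e_\emptyset$ and $D_1=N$. So the total contribution of $h\geq1$ is $-\nu_{g-1}$.
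\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perf}]
For $g\le3$ the absence of summands on $\ab[0]$ is shown in~\cite[Sections 7 and 8]{GH}. For $g=4$ it follows from~\cite[Section 9]{GH}, since the summands on $\ab[0]$ found there for $\Vor[4]$ are exactly those created by the blow-up $\Vor[4]\to\Perf[4]$.

Call a ray $v^2$ of a cone $\sigma$ of rank $r$ \emph{split} if $\ZZ^r=\ZZ v\oplus M$, where $M$ contains the vectors of all other rays. Removing all $t$ split rays leaves a cone $\sigma_0\in\Sigma$ of rank $r-t$ without split rays. Conversely, any number of split rays can be added to such a cone, by taking an orthogonal sum of quadratic forms. We have $U_\sigma=U_{\sigma_0}\times\CC^t$, and $G_\sigma$ is the product of $G_{\sigma_0}$ and a group of signed permutations. So $\sigma$ and $\sigma_0$ contribute equally to $\nu_r$ and $\nu_{r-t}$. It follows that $\nu_g-\nu_{g-1}$ is the contribution of the cones of rank $g$ without split rays. Each orbit of such cones of dimension $g$ contributes $1$.

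Let $v_1,\dots,v_g$ be the standard basis of Euclidean $\RR^g$. Suppose that $\Lambda\supset\ZZ^g$ is a lattice whose only minimal vectors are the $\pm v_i$, and on which no coordinate is integer valued. Then the $v_i^2$ span a cone of the required kind in $\Sym^2(\Lambda\otimes\RR)$. Two lattices give the same orbit only if they differ by a signed permutation. For $g\ge5$ the classical lattice $\ZZ^g+\ZZ(\frac12,\dots,\frac12)$ has these properties, because $g/4>1$. By Proposition~\ref{prop:top} there is thus a summand on $\ab[0]$.

For the asymptotic bound we use the standard averaging argument for lattices built from codes. Choose a prime $\sqrt g/2\le p\le\sqrt g$, and let $k=\lfloor g/2\rfloor$. To a $k$-dimensional subspace $C\subset\FF_p^g$ attach
$$
\Lambda_C=\{v/p:v\in\ZZ^g,\ (v\bmod p)\in C\}.
$$
This lattice is as required unless a coordinate vanishes on $C$, or a non-zero element of $C$ lifts to a vector of length at most $p$. The first happens for a proportion at most $gp^{-k}$ of all $C$. The number of integral vectors of length at most $p$ is bounded by the volume of a ball of radius $3\sqrt g/2$, which is less than $7^g$. So the second happens for a proportion at most $7^gp^{k-g}$. Both proportions tend to zero. There are at least $p^{k(g-k)}$ subspaces $C$, so for large $g$
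$$
m_{\emptyset,N}\ge\frac{p^{k(g-k)}}{2^{g+1}g!}=g^{(1/8-o(1))g^2}.\qedhere
$$
\end{proof}

\end{document}
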